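\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bd}{\mathbf d}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dispersive Estimates with a Typical Measure-Valued Potential]{Dispersive Estimates for the Schr\"odinger Equation with a Typical Measure-Valued Potential}
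\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be any compactly supported measure on $\R^n$, $n\geq3$, of dimension $\alpha>n-2$, and let $\mu$ be its image under a random $C^1$ diffeomorphism close to the identity. We prove that almost surely $-\Delta+\mu$ has no positive eigenvalues and, if zero energy is regular, satisfies the $L^1\to L^\infty$ dispersive estimate and all Strichartz estimates. The range of $\alpha$ is optimal in every dimension. The proof rests on a pointwise bound for the Born series and a sharp Fourier restriction estimate in $L^2(\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger evolution on $\R^n$ obeys the dispersive estimate
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_\infty\les|t|^{-n/2}\|f\|_1 .
\end{equation}
When $n\geq 3$, this and conservation of mass imply the Strichartz inequalities for all admissible pairs, meaning $2\le p\le\infty$ and $\frac2p+\frac nq=\frac n2$, see \cite{KT}. The extension of \eqref{eq:free} to $H=-\Delta+V$ goes back to \cite{JSS,Ya}. In three dimensions a size condition on $V$ is enough \cite{RS,BG}. In dimensions $n\geq4$ it is not: Goldberg and Visan \cite{GV} showed that the estimate can fail for compactly supported $V\in C^\beta$ whenever $\beta<\frac{n-3}2$. The positive results in these dimensions accordingly assume some regularity of $V$, see \cite{JSS,Ya,CCV,EG}.

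We are concerned with potentials that need not be functions at all. A compactly supported signed measure $\mu$ is called \emph{$\alpha$-dimensional} if $|\mu|(B(x,r))\le C_\mu r^\alpha$ for all $x$ and $r$, and $L^2(\mu)$ stands for $L^2(|\mu|)$. If $\alpha>n-2$, then $H=-\Delta+\mu$ is self-adjoint with form domain $H^1(\R^n)$, and its negative spectrum consists of finitely many eigenvalues \cite[Propositions 2.1 and 2.8]{EGG}. The number $n-2$ cannot be lowered. Surface measure on an $(n-2)$-dimensional cube is carried by a set of capacity zero, as are all of its Lipschitz images, and the quadratic form is then not closable.

It is natural to ask whether $H$ disperses throughout the range in which it is defined. Goldberg \cite{Go} proved the analogue of \eqref{eq:free} for $n=3$ and $\alpha>\frac32$. Erdo\u{g}an, Goldberg and Green \cite{EGG} proved local decay and non-endpoint Strichartz estimates for $\alpha>n-1-\frac1{n-1}$, using the restriction theorem of Du and Zhang \cite{DZ}. Both papers assume that there are no positive eigenvalues. There are two obstacles to going further. One is the example in \cite{GV}, which occurs already for $\alpha=n$. The other is that local decay requires the spherical averages of $|\widehat{f\mu}|^2$ to decay like $R^{2-n}$. By examples of Luc\`a and Rogers \cite{LR} (see also \cite{Du}), this fails for some $\alpha$-dimensional measures when $n\geq5$ and $n-2<\alpha<n-1-\frac2{n-2}$.

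In both cases the potential is arranged very precisely, along ellipsoids or along a lattice. We show that such arrangements are exceptional. An arbitrarily small random change of the geometry removes both obstacles, for every measure and in the whole range $\alpha>n-2$.

Fix $0\le\phi\in C_c^\infty((-1,1)^n)$ with $\sum_{m\in\Z^n}\phi(y-m)=1$. Let $\omega_{j,m}$, for $j\geq0$ and $m\in\Z^n$, be independent random vectors in $\R^n$ with a common density $\varrho\in C_c^\infty(B(0,1))$. Define
\begin{equation}\label{eq:Phi}
\Phi(y)=y+\sum_{j\geq0}a_j\sum_{m\in\Z^n}\omega_{j,m}\,\phi(2^jy-m),\qquad a_j=\frac{\delta\,2^{-j}}{(1+j)^2}.
\end{equation}
Here $\delta>0$ is any number so small that $\|\Phi-\mathrm{id}\|_{C^1}\le C\delta\le\frac12$. Thus $\Phi$ is a $C^1$ diffeomorphism. If $\nu$ is $\alpha$-dimensional then so is its image $\Phi_*\nu$, and positivity and total mass are preserved.

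We say that \emph{zero is regular} for $-\Delta+\mu$ if $\psi+(-\Delta)^{-1}\mu\psi=0$ has no nontrivial solution in $\dot H^1(\R^n)$, that is, if zero is neither an eigenvalue nor a resonance. This is automatic when $\mu\geq0$, since a solution satisfies $\int|\nabla\psi|^2+\int|\psi|^2d\mu=0$. We write $P_{ac}$ for the projection onto the absolutely continuous subspace.

\begin{theorem}\label{thm:main}
Let $n\geq3$, let $\nu$ be a compactly supported signed measure of dimension $\alpha>n-2$, and let $\mu=\Phi_*\nu$. Almost surely $H=-\Delta+\mu$ has no positive eigenvalues, and if zero is regular then
\begin{equation}\label{eq:disp}
\|e^{-itH}P_{ac}f\|_\infty\le C|t|^{-n/2}\|f\|_1\qquad\text{for all }t\neq0 .
\end{equation}
Consequently $\|e^{-itH}P_{ac}f\|_{L^p_tL^q_x}\le C\|f\|_2$ for all admissible pairs, including the endpoint $p=2$. The constant $C$ depends on the realization of $\Phi$.
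\end{theorem}

For $\nu\geq0$ no spectral assumption remains. The theorem applies to surface measure on any compact hypersurface, to Ahlfors regular fractals of dimension greater than $n-2$, and to all compactly supported $V\in L^p$ with $p>\frac n2$, which are $(n-\frac np)$-dimensional. To our knowledge \eqref{eq:disp} was not previously known for any compactly supported singular measure in dimensions $n\geq4$.

For space-time estimates, only the geometry needs to be typical. A single event of full probability serves for all bounded densities on the deformed measure.

\begin{theorem}\label{thm:densities}
Let $\mu$ be as in Theorem~\ref{thm:main}. Almost surely the following holds for every real $v\in L^\infty(\mu)$. The operator $H_v=-\Delta+v\mu$ has no positive eigenvalues, and if zero is regular for $H_v$ then
\[
\|e^{-itH_v}P_{ac}f\|_{L^2_tL^2(v\mu)}+\|e^{-itH_v}P_{ac}f\|_{L^p_tL^q_x}\les\|f\|_2
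\]
for all admissible pairs with $p>2$.
\end{theorem}

The example in \cite{GV} shows that the null set in Theorem~\ref{thm:main} cannot be dispensed with. We do not determine the least $\alpha$ for which Strichartz estimates hold for \emph{every} $\alpha$-dimensional measure.

Theorem~\ref{thm:densities}, and the absence of eigenvalues in Theorem~\ref{thm:main}, come from the following bounds. As usual $R_0^+(\lambda^2)=(-\Delta-\lambda^2-i0)^{-1}$.

\begin{theorem}\label{thm:restriction}
Let $\nu$ be $\alpha$-dimensional with $\alpha>0$, and let $\mu=\Phi_*\nu$. Almost surely, for all $R\geq2$ and $f\in L^2(\mu)$,
\begin{equation}\label{eq:restriction}
\int_{S^{n-1}}|\widehat{f\mu}(R\theta)|^2\,d\theta\les R^{-\min(\alpha,n-1)}(\log R)^{2n+3}\|f\|_{L^2(\mu)}^2 .
\end{equation}
If $\alpha>n-2$ and $0<\gamma<\min(\alpha-n+2,1)$, then also
\begin{equation}\label{eq:resolvent}
\|R_0^+(\lambda^2)\mu\|_{L^2(\mu)\to L^2(\mu)}\les\lambda^{-\gamma}\qquad\text{for }\lambda\geq2 .
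\end{equation}
\end{theorem}

The power of $R$ in \eqref{eq:restriction} is the best possible. It cannot exceed $n-1$, as one sees by taking $f$ to be a plane wave, and it cannot exceed the Hausdorff dimension of $\supp\mu$, by the Fourier formula for the energy integral.

The idea of improving Fourier decay by a random diffeomorphism is due to Ekstr\"om \cite{Ek}, who showed in this way that every Borel subset of the line is diffeomorphic to a Salem set. Martingales of measures with spatial independence were developed by Shmerkin and Suomala \cite{SS}. Restriction estimates for random weights go back to Bourgain \cite{Bo}, see also \cite{CM,Mu}, and the noncommutative Khintchine inequality was applied to random Schr\"odinger operators in \cite{BDH}. Those papers randomize the values of the weight or potential independently at a fixed scale, and they prove bounds of $L^2$ type.

The dispersive estimate requires pointwise bounds, and here the main tool is new. Each term of the Born series is an oscillatory integral over broken paths from $x$ to $z$, with phase equal to the length of the path. If a path strays from the segment $[x,z]$, we translate all of its vertices that lie beyond a suitable hyperplane. No edge gets shorter, so the phase is non-stationary however the path folds back on itself. Averaging over the fine scales of $\Phi$ therefore leaves only paths close to the segment. The fluctuations about the average form a martingale, whose increments involve paths through one small cube. These split into two shorter paths, and the bound follows by induction.

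Section~\ref{sec:prelim} collects facts about $\Phi$ and the free resolvent. Theorem~\ref{thm:restriction} and its spectral consequences are proved in Section~\ref{sec:restriction}. Bounded energies are treated in Section~\ref{sec:low}, the Born series in Section~\ref{sec:born}, and high energies in Section~\ref{sec:high}, which ends with the proofs of Theorems~\ref{thm:main} and~\ref{thm:densities}.

\section{The Deformation and the Free Resolvent}\label{sec:prelim}

Fix $M\geq1$ so that $\Phi(\supp\nu)\subset B(0,M)$ for every realization. We call $j$ the \emph{level} of $\omega_{j,m}$, and write $\Phi_j$ for the map \eqref{eq:Phi} with only the levels less than $j$ included. Then $|\Phi-\Phi_j|\le2^{-j}$. Whichever levels are included, the resulting map changes distances by a factor between $\frac12$ and $\frac32$. Hence $\mu$ is $\alpha$-dimensional with a non-random constant. Summing over dyadic annuli gives the Kato bound
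\begin{equation}\label{eq:Kato}
\sup_x\int_{|x-y|<r}|x-y|^{-\beta}\,d|\mu|(y)\les r^{\alpha-\beta},\qquad0\le\beta<\alpha .
\end{equation}

Given $J\geq0$, we group the random variables into \emph{cells} $q=(j,m)$ with $0\le j\le J$ and $m\in\Z^n$. If $j<J$, the cell owns the single variable $\omega_{j,m}$. If $j=J$, it owns all $\omega_{j',m'}$ with $j'\geq J$ and $2^{-j'}m'\in2^{-J}(m+[0,1)^n)$. In either case its variables influence $\Phi(y)$ only for $y$ in
\[
Q_q=2^{-j}\big(m+(-2,2)^n\big).
\]
We discard the cells for which $Q_q$ misses $\supp\nu$, leaving $O(2^{nJ})$ of them. Cells of one level whose indices $m$ agree modulo $4$ have disjoint cubes.

The kernel of $R_0^+(\lambda^2)$ is $K_\lambda(x-y)$, where
\begin{equation}\label{eq:kernel}
K_\lambda(x)=|x|^{2-n}e^{i\lambda|x|}a(\lambda|x|),\qquad|(r\partial_r)^la(r)|\les_l\la r\ra^{\frac{n-3}2}.
\end{equation}
As $r\to\infty$ one has $a(r)=c\,r^{\frac{n-3}2}(1+O(r^{-1}))$, and this expansion may be differentiated. Moreover
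\begin{equation}\label{eq:ImK}
\im K_\lambda(x)=c_n\lambda^{n-2}\int_{S^{n-1}}\zeta_\theta(x)\,d\theta,\qquad\zeta_\theta(x)=e^{i\lambda\theta\cdot x}.
\end{equation}
These are standard properties of Hankel functions. For bounded $\lambda,x,x'$ and $0<\beta\le1$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:Holder}
|K_\lambda(x)-K_\lambda(x')|\les|x-x'|^\beta\big(|x|^{2-n-\beta}+|x'|^{2-n-\beta}\big).
\end{equation}

Suppose $\alpha>n-2$, let $S=\supp\mu$, and set
\[
T(\lambda)u(x)=\int K_\lambda(x-y)u(y)\,d\mu(y).
\]
By \eqref{eq:Kato} and \eqref{eq:Holder}, $T(\lambda)$ is a compact operator on $C(S)$ that depends continuously on $\lambda$ for $\im\lambda\geq0$. The formula also defines $T(\lambda)u$ as a continuous function on $\R^n$. It lies in $H^1_{loc}$, because $\dot H^1\subset L^2(\mu)$ \cite[Lemma 2.3]{EGG} and so $u\mu\in\dot H^{-1}$.

\section{Restriction Estimates and Absence of Eigenvalues}\label{sec:restriction}

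In this section we prove Theorem~\ref{thm:restriction} and deduce the spectral information needed later.

\begin{prop}\label{prop:spectral}
Suppose $\alpha>n-2$ and $\mu$ satisfies \eqref{eq:restriction}. Then $-\Delta+v\mu$ has no positive eigenvalues for any real $v\in L^\infty(\mu)$. The operator $I+T(\lambda)$ is invertible on $C(S)$ for all $\lambda>0$, and also for $\lambda=0$ if zero is regular.
\end{prop}

We use the noncommutative Khintchine inequality \cite{LP,Buc}. It states that for self-adjoint operators $X_q$ in the Schatten class $S_p$, independent signs $\epsilon_q$, and even $p\geq2$,
\begin{equation}\label{eq:NCK}
\E\Big\|\sum_q\epsilon_qX_q\Big\|_{S_p}^p\le(Cp)^{p/2}\tr\Big(\sum_qX_q^2\Big)^{p/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
For \eqref{eq:restriction} we may assume that $\nu\geq0$ and $\alpha\le n-1$. Let $2^J\le R\le2^{J+1}$ with $J\geq1$. For $x\in\R^n$ let $\Pi_x$ be the positive rank one operator on $L^2(S^{n-1})$ with kernel $e^{iRx\cdot(\theta-\theta')}$, and put
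\[
A=\int\Pi_{\Phi(y)}\,d\nu(y).
\]
By duality $\|A\|$ is the best constant in \eqref{eq:restriction} at radius $R$. Also $\tr A\les1$.

Reveal the random variables in $4^n(J+1)$ rounds, in order of level, so that each round consists of the cells of one level and one residue class modulo $4$. Let $A_l$ be the conditional expectation of $A$ after $l$ rounds. The cubes in round $l$ are disjoint, so $A_l=A'+\sum_qX_q$, where $X_q$ is the contribution of $y\in Q_q$ and $A'\geq0$ is determined by the earlier rounds. Given the earlier rounds, the $X_q$ are independent positive operators. We claim that
\begin{equation}\label{eq:b}
\|X_q\|\le b:=CJ^{2n}R^{-\alpha}\qquad\text{and}\qquad\|A_0\|\le b .
\end{equation}
If $q$ has level $J$, then $\|X_q\|\les\nu(Q_q)\les R^{-\alpha}$. Suppose $q$ has level $j<J$. For each $y$ there is an $m$ with $\phi(2^{j+1}y-m)\geq2^{-n}$, and $\omega_{j+1,m}$ has not been revealed. The conditional law of $\Phi(y)$ therefore has density $O(a_{j+1}^{-n})$. It follows that $X_q=\int\Pi_xV(x)\,dx$, where $0\le V\les a_{j+1}^{-n}2^{-j\alpha}$ and $V$ is supported in a ball of radius $C2^{-j}$. The Agmon--H\"ormander inequality \cite{AH} says that $\|\int_{B(x_0,r)}\Pi_x\,dx\|\les rR^{1-n}$. Hence
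\[
\|X_q\|\les J^{2n}2^{j(n-1-\alpha)}R^{1-n}\les J^{2n}R^{-\alpha}.
\]
The same reasoning gives $\|A_0\|\les R^{1-n}$, and \eqref{eq:b} follows.

Take $p=2J$. We have $\sum X_q^2\le bA_l$ and $\tr A_l^{p/2}\les b^{-1}(\|A_l\|+b)^{p/2}$. Symmetrization, conditionally on the earlier rounds, and \eqref{eq:NCK} give
\[
\E\|A_l-A_{l-1}\|^p\le(Cpb)^{p/2}\,b^{-1}\,\E(\|A_l\|+b)^{p/2}.
\]
Set $u_l=(\E(\|A_l\|+b)^p)^{1/p}$. Since $b^{-1/p}\les1$, we obtain $u_l\le u_{l-1}+C\sqrt{pb\,u_l}$, and so $\sqrt{u_l}\le\sqrt{u_{l-1}}+C\sqrt{pb}$. Summing over the rounds yields $(\E\|A\|^p)^{1/p}\les J^3b$. By Markov's inequality, $\|A\|\le C'J^3b$ outside an event of probability $2^{-(n+2)J}$, provided $C'$ is large enough. Apply this to the $O(2^{(n+1)J})$ radii in $2^{-nJ}\Z\cap[2^J,2^{J+1}]$. Since $A$ is Lipschitz in $R$ with a non-random constant, \eqref{eq:restriction} follows from the Borel--Cantelli lemma.

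The passage to \eqref{eq:resolvent} is that of \cite[Section 4]{EGG}. For unit vectors $f_1,f_2\in L^2(\mu)$ let $F(\rho)$ be the integral of $\widehat{f_1\mu}\,\overline{\widehat{f_2\mu}}$ over the sphere $|\xi|=\rho$. Applying \eqref{eq:restriction} to the functions $f_i$ and $xf_i$ gives
\begin{equation}\label{eq:F}
|F(\rho)|+|F'(\rho)|\les\la\rho\ra^{1-\gamma}
\end{equation}
for every $\gamma$ in the stated range. The pairing of $R_0^+(\lambda^2)f_1\mu$ with $f_2\mu$ is a constant multiple of $\int_0^\infty F(\rho)(\rho^2-\lambda^2-i0)^{-1}d\rho$. Using the bound on $F'$ when $|\rho-\lambda|\le1$ and the bound on $F$ elsewhere, this is $O(\lambda^{-\gamma}\log\lambda)$. The range of $\gamma$ is open, so the logarithm can be dropped.
\end{proof}

The next lemma is a Carleman estimate. The smoothing of the symbol in its proof is borrowed from Haberman and Tataru \cite{HT}.

\begin{lemma}\label{lem:UC}
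Under the hypotheses of Proposition~\ref{prop:spectral}, a compactly supported $u\in H^1(\R^n)$ that solves $(-\Delta+v\mu-\lambda^2)u=0$ for some $\lambda>0$ is zero.
\end{lemma}

\begin{proof}
For large $\tau$ let $u_\tau=e^{\tau x_1}u$, $R^2=\tau^2+\lambda^2$, and $p_\tau(\xi)=|\xi|^2-R^2+2i\tau\xi_1$. Then $p_\tau\widehat{u_\tau}=-\widehat{vu_\tau\mu}$, so that
\begin{equation}\label{eq:Carleman}
\|u_\tau\|_{L^2(\mu)}^2\les\int|p_\tau|^{-1}\,\big|\widehat{vu_\tau\mu}\big|\,\big|\widehat{u_\tau|\mu|}\big|\,d\xi .
\end{equation}
Let $m(\rho)=(R+\rho)^{-1}\la\rho-R\ra^{-1}$. The integral of $|p_\tau|^{-1}$ over $B(\xi,1)$ is $O(m(|\xi|))$. This is clear if $||\xi|-R|\geq2$. Otherwise it holds because $|p_\tau|$ is at least a multiple of $R$ times the distance to the codimension two sphere $\{|\xi|=R,\ \xi_1=0\}$.

Choose an even $\kappa\in C_c^\infty$ equal to $1$ on $B(0,M)$. For $f\in L^2(\mu)$ we have $|\widehat{f\mu}|^2\les|\hat\kappa|*|\widehat{f\mu}|^2$. Since $m(|\xi-\xi'|)\les\la\xi'\ra^2m(|\xi|)$, also $|\hat\kappa|*|p_\tau|^{-1}\les m(|\cdot|)$. By \eqref{eq:F},
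\[
\int|p_\tau|^{-1}|\widehat{f\mu}|^2\,d\xi\les\|f\|_{L^2(\mu)}^2\int_0^\infty\la\rho\ra^{1-\gamma}m(\rho)\,d\rho\les R^{-\gamma}\log R\;\|f\|_{L^2(\mu)}^2 .
\]
Insert this in \eqref{eq:Carleman} by Cauchy--Schwarz and take $\tau$ large. It follows that $u=0$ in $L^2(\mu)$. Thus $u$ is a compactly supported solution of the Helmholtz equation, and it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
An eigenfunction with positive energy vanishes outside $B(0,M)$ by Rellich's lemma, and then everywhere by Lemma~\ref{lem:UC}.

By the Fredholm alternative it remains to show that $I+T(\lambda)$ is injective. Suppose $u=-T(\lambda)u$, and use this formula to extend $u$ to $\R^n$. If $\lambda=0$, then $u\in\dot H^1$, so $u=0$ when zero is regular. If $\lambda>0$, then \eqref{eq:ImK} gives
\[
0=\im\int|u|^2\,d\mu=-c_n\lambda^{n-2}\int_{S^{n-1}}|\widehat{u\mu}(\lambda\theta)|^2\,d\theta .
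\]
The outgoing solution $u$ therefore has zero far field, and Rellich's lemma and Lemma~\ref{lem:UC} apply again.
\end{proof}

\section{Low energy estimates}\label{sec:low}

This section is deterministic. Assume that $\alpha>n-2$, that \eqref{eq:restriction} holds, and that zero is regular. For $f\in C_c^\infty$ the resolvent of $H$ is given by $R_0f-T(I+T)^{-1}R_0f$. By Proposition~\ref{prop:spectral} it has continuous boundary values on the positive axis. Hence the positive spectrum is absolutely continuous and $P_{ac}=\mathbf 1_{(0,\infty)}(H)$.

Let $G(\lambda;x,z)$ be the kernel of $(H-\lambda^2-i0)^{-1}$, which is symmetric in $x$ and $z$, and let $G_0=K_\lambda(x-z)$. For $z\notin S$,
\begin{equation}\label{eq:Gfar}
(G-G_0)(\lambda;x,z)=-\int K_\lambda(x-y)\big[(I+T(\lambda))^{-1}K_\lambda(\cdot-z)\big](y)\,d\mu(y).
\end{equation}
We also have the identity $R^+-R^-=(I+R_0^+\mu)^{-1}(R_0^+-R_0^-)(I+\mu R_0^-)^{-1}$ for the boundary values $R^\pm$ of the resolvent. With \eqref{eq:ImK} it gives, for all $x$ and $z$,
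\begin{equation}\label{eq:Gnear}
\im G=c_n\lambda^{n-2}\int_{S^{n-1}}\Psi_\theta(x)\overline{\Psi_\theta(z)}\,d\theta,\qquad\Psi_\theta=\zeta_\theta-T(I+T)^{-1}\zeta_\theta .
\end{equation}

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{\Lambda\in2^{\Z}}\chi(\lambda/\Lambda)=1$ for $\lambda>0$, and write
\[
I_\Lambda[F]=\int_0^\infty e^{-it\lambda^2}\lambda\,\chi(\lambda/\Lambda)F(\lambda)\,d\lambda .
\]
By Stone's formula, \eqref{eq:disp} will follow from \eqref{eq:free} once we show that
\begin{equation}\label{eq:goal}
\sup_{x,z}\sum_{\Lambda\in2^{\Z}}\big|I_\Lambda[\im(G-G_0)]\big|\les|t|^{-n/2}.
\end{equation}
By symmetry we always take $|x|\le|z|$ in proving \eqref{eq:goal}.

\begin{prop}\label{prop:low}
For any $\Lambda_0<\infty$, the terms with $\Lambda\le\Lambda_0$ satisfy \eqref{eq:goal}.
\end{prop}

For $\frac12<s<1$ let $\cA=H^s((\frac12,2))$. This is a Hilbert space that is closed under multiplication, and
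\begin{equation}\label{eq:algebra}
\|f_1f_2\|_\cA\les\|f_1\|_\cA\|f_2\|_\cA,\qquad\|f\|_\infty\les\|f\|_\cA\les\|f\|_\infty^{1-s}\|f\|_{C^1}^s .
\end{equation}
For $f\in\cA$ the Fourier transform of $\tau\chi(\tau)f(\tau)$ is integrable. The one-dimensional case of \eqref{eq:free} therefore gives, uniformly in $b\in\R$,
\begin{equation}\label{eq:vdC}
\Big|\int e^{-i\mathsf t\tau^2+ib\tau}\,\tau\chi(\tau)f(\tau)\,d\tau\Big|\les|\mathsf t|^{-1/2}\|f\|_\cA .
\end{equation}
Below we always substitute $\lambda=\Lambda\tau$ and write $\mathsf t=t\Lambda^2$.

\begin{lemma}\label{lem:osc}
Let $b\in\R$. Suppose that for each $\Lambda$ in a subset of $2^\Z$,
\[
\big|(\lambda\partial_\lambda)^l\big(e^{-ib\lambda}F(\lambda)\big)\big|\les\Lambda^{n-2}\la\Lambda b\ra^{-\frac{n-1}2}\qquad\text{for }\tfrac\Lambda2\le\lambda\le2\Lambda,\quad0\le l\le n .
\]
Then the sum of $|I_\Lambda[F]|$ over this subset is $O(|t|^{-n/2})$, uniformly in $b$.
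\end{lemma}

\begin{proof}
There are $O(1)$ values of $\Lambda$ with $\frac12|t|\Lambda\le|b|\le8|t|\Lambda$. For these, \eqref{eq:vdC} gives $|I_\Lambda[F]|\les\Lambda^n|\mathsf t|^{-n/2}=|t|^{-n/2}$. For the others, the phase $-\mathsf t\tau^2+\Lambda b\tau$ has derivative at least $\frac12|\mathsf t|$ in absolute value. Integration by parts gives $|I_\Lambda[F]|\les\Lambda^n\la t\Lambda^2\ra^{-n}$, which sums to $O(|t|^{-n/2})$.
\end{proof}

The following bounds hold for $\lambda>0$ and $l\le n$. They are consequences of \eqref{eq:Kato}, \eqref{eq:kernel} and the inequality $||x-y|-|x||\le M$ for $y\in S$:
\begin{align}
\|(\lambda\partial_\lambda)^lT(\lambda)\|+\sup_x\int\big|(\lambda\partial_\lambda)^l[e^{-i\lambda|x|}K_\lambda(x-y)]\big|\,d|\mu|(y)&\les\la\lambda\ra^{2n},\label{eq:sym1}\\
\sup_{y\in S}\big|(\lambda\partial_\lambda)^l[e^{-i\lambda|z|}K_\lambda(y-z)]\big|&\les\la\lambda\ra^n\lambda^{n-2}\la\lambda|z|\ra^{-\frac{n-1}2}.\label{eq:sym2}
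\end{align}
In \eqref{eq:sym2} it is assumed that $|z|\geq2M$ and $\lambda|z|\geq\frac12$.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Proposition~\ref{prop:spectral} and continuity, $(I+T(\lambda))^{-1}$ is bounded on $[0,2\Lambda_0]$. By \eqref{eq:sym1}, so are its first $n$ derivatives with respect to $\lambda\partial_\lambda$.

If $|z|\geq\max(2M,\Lambda^{-1})$, then \eqref{eq:Gfar}, \eqref{eq:sym1} and \eqref{eq:sym2} show that Lemma~\ref{lem:osc} applies to $G-G_0$ with $b=|x|+|z|$, and to its conjugate with $-b$. For the remaining $\Lambda\le\Lambda_0$ we have $\Lambda|x|\le\Lambda|z|\les1$. Then $(\lambda\partial_\lambda)^l\Psi_\theta$ is bounded at $x$ and at $z$. By \eqref{eq:Gnear} and \eqref{eq:ImK}, the lemma applies to $\im(G-G_0)$ with $b=0$.
\end{proof}

\section{Born series estimates}\label{sec:born}

We now show that at high energy every term of the Born series is pointwise smaller than the free resolvent. An $\alpha$-dimensional measure also has every smaller dimension, so we may assume that $\sigma:=\alpha-(n-2)$ lies in $(0,\frac12]$. Let $\Lambda=2^J$ be large, and fix
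\[
\eta=\frac\sigma{80n},\qquad s=\frac12+\eta,\qquad N=\Lambda^\eta .
\]
This value of $s$ is used in the definition of $\cA$.

We rescale so that the wavelength is of order one. Put $Y(y)=\Lambda\Phi(y)$, and let $w$ be the image of $\Lambda^{n-2}|\nu|$ under $Y$. Then
\begin{equation}\label{eq:w}
w(B(x,r))\les\Lambda^{-\sigma}r^\alpha,\qquad\supp w\subset B(0,M\Lambda).
\end{equation}
Let $\psi_d(\rho)=\chi(\rho/d)$ for $d=2,4,8,\dots$, and let $\psi_1=1-\sum_{d\geq2}\psi_d$, which is supported in $[0,2]$.

A path from $x$ to $z$ with $k$ interior vertices is given by points $y_1,\dots,y_k\in\supp\nu$. We write
\[
Y_0=x,\quad Y_i=Y(y_i),\quad Y_{k+1}=z,\qquad\rho_e=|Y_e-Y_{e+1}|,\qquad\Theta=\sum_{e=0}^k\rho_e-|x-z| .
\]
Given dyadic lengths $\bd=(d_0,\dots,d_k)$ and non-random Borel sets $\bU=(U_1,\dots,U_k)$, define a function of $\tau\in(\frac12,2)$ by
\begin{equation}\label{eq:B}
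B_\bd^\bU(x,z)=\Lambda^{k(n-2)}\int_{U_1\times\dots\times U_k}e^{i\tau\Theta}\prod_{e=0}^kb_e\;d\nu(y_1)\cdots d\nu(y_k),
\end{equation}
where $b_e=\psi_{d_e}(\rho_e)\rho_e^{2-n}a(\tau\rho_e)$. Let $L=\max_ed_e$. Set $g_L(\rho)=L^{-\frac{n-1}2}$ if $L\geq2$, and $g_1(\rho)=\rho^{2-n}$. Finally, let
\[
Z^\bU=\sup_\bd\;\sup_{x,z}\frac{\|B_\bd^\bU(x,z)\|_\cA}{g_L(|x-z|)},
\]
where $x=z$ is excluded if $L=1$.

\begin{prop}\label{prop:born}
For each $k\geq0$ and $p<\infty$, and all $\Lambda$ sufficiently large depending on $k$,
\[
\big(\E(Z^\bU)^p\big)^{1/p}\le C_{k,p}\,\Lambda^{-k\sigma/3}\qquad\text{uniformly in }\bU .
\]
\end{prop}

In this section the implicit constants are non-random and may depend on $k$ and $p$. The exponent in $\Lambda^{O(1)}$ depends only on $n$, $k$ and $\sigma$. A quantity is \emph{negligible} if it is $O(\Lambda^{-A})$ for every $A$.

By \eqref{eq:kernel},
\begin{equation}\label{eq:be}
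|\partial_\tau^l(\rho_e\partial_{\rho_e})^{l'}b_e|\les g_{d_e}(\rho_e).
\end{equation}
This proves the case $k=0$, so from now on $k\geq1$. If $L\geq2$, the chain of singular factors in \eqref{eq:B} is broken at some edge. Integrating the vertices one at a time, from that edge toward the two ends, gives the crude bound
\begin{equation}\label{eq:crude}
\int\prod_{e:\,d_e=1}(1+\rho_e^{2-n})\,dw(Y_1)\cdots dw(Y_k)\les\Lambda^{k(n-2)}.
\end{equation}
The first step is to replace the supremum by a maximum over polynomially many choices.

\begin{lemma}\label{lem:net}
There is a non-random set $\mathcal N$ of $\Lambda^{O(1)}$ triples $(\bd,x,z)$, with $L\geq2$ and $L+|x|+|z|\le\Lambda^{O(1)}$, such that
\[
Z^\bU\les\Lambda^{-k\sigma}+\max_{\mathcal N}L^{\frac{n-1}2}\|B_\bd^\bU(x,z)\|_\cA .
\]
\end{lemma}

\begin{proof}
If $L=1$, then $\Theta$ and all the $\rho_e$ are bounded. For any $Y$, one of $|x-Y|$ and $|Y-z|$ is at least $\frac12|x-z|$. So by \eqref{eq:w}, the integral of $|x-Y|^{2-n}|Y-z|^{2-n}\,dw(Y)$ over $\{|x-Y|+|Y-z|\le C\}$ is $O(\Lambda^{-\sigma}|x-z|^{2-n})$. Iterating gives $\|B_\bd^\bU\|_\cA\les\Lambda^{-k\sigma}g_1(|x-z|)$.

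Let $L\geq2$, and by symmetry suppose $d_0\le d_k$. The integral vanishes unless $d_1,\dots,d_{k-1}\les\Lambda$, and on its support $0\le\Theta\les\Lambda+d_0$. If $d_0\geq\Lambda^{A_1}$ with $A_1\geq2$, then $L=d_k$, and \eqref{eq:algebra} and \eqref{eq:be} give
\[
L^{\frac{n-1}2}\|B_\bd^\bU\|_\cA\les\Lambda^{O(1)}d_0^{s-\frac{n-1}2}\le\Lambda^{O(1)}d_0^{-1/4}.
\]
Fix $A_1$ so large that this is $O(\Lambda^{-k})$.

Next suppose that $d_0<\Lambda^{A_1}$ and $d_k\geq\Lambda^{A_2}$, where $A_2$ is a much larger integer. We may assume that $|x|\les\Lambda^{A_1}$ and $|z|\sim d_k=L$. By the expansion of $a$ at infinity,
\[
d_k^{\frac{n-1}2}e^{i\tau(\rho_k-|x-z|)}b_k=c\,\tau^{\frac{n-3}2}\Big(\frac{|z|}{d_k}\Big)^{-\frac{n-1}2}\chi\Big(\frac{|z|}{d_k}\Big)e^{i\tau\frac z{|z|}\cdot(x-Y_k)}+O(\Lambda^{3A_1-A_2})
\]
in the $C^1$ norm with respect to $\tau$. The main term depends on $(z,d_k)$ only through $z/d_k$. If $A_2$ is large enough, then by \eqref{eq:crude} replacing $(z,d_k)$ with $(\Lambda^{A_2}z/d_k,\Lambda^{A_2})$ changes $L^{\frac{n-1}2}B_\bd^\bU$ by $O(\Lambda^{-k})$.

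We are left with $L\le\Lambda^{A_2}$ and $|x|,|z|\les\Lambda^{A_2}$. Apply \eqref{eq:Holder} with $\beta=\sigma/2$ to the first and last edges, and likewise to their $\tau$-derivatives. Together with \eqref{eq:w} and \eqref{eq:crude}, this shows that $(x,z)\mapsto B_\bd^\bU(x,z)\in\cA$ is H\"older continuous of order $\sigma/2$ with constant $\Lambda^{O(1)}$. A grid of spacing $\Lambda^{-O(1)}$ completes the proof.
\end{proof}

Fix a triple in $\mathcal N$ and write $B=B_\bd^\bU(x,z)$. Order the cells of Section~\ref{sec:prelim} by increasing level. Let $\E_q$ be the conditional expectation given the variables of all cells up to and including $q$. At the beginning of the list we place an extra cell $q_0$ that owns no variables, with $Q_{q_0}=\supp\nu$ and $\E_{q_0}=\E$. It is counted as a level by itself, with $j=0$ in the formulas below.

For $1\le i\le k$ let $B_{q,i}$ be the part of the integral \eqref{eq:B} in which $i$ is the first index with $y_i\in Q_q$. Let
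\[
Z=\max_{q,i}Z^{\bU'}Z^{\bU''},\qquad\bU'=(U_1\setminus Q_q,\dots,U_{i-1}\setminus Q_q),\quad\bU''=(U_{i+1},\dots,U_k).
\]
The following lemma is the heart of the argument.

\begin{lemma}\label{lem:cell}
For each $i$ and each cell $q$ of level $j$ there is a number $m_{q,i}\geq0$, depending only on the variables of level less than $j$, such that
\[
\|\E_qB_{q,i}\|_\cA\les L^{-\frac{n-1}2}\,m_{q,i}\,\E_qZ
\]
up to a negligible error. For each level, $\big(\sum_qm_{q,i}^2\big)^{1/2}\les N^{4n}\Lambda^{-\sigma/2}$.
\end{lemma}

\begin{proof}
The vertex $Y_i$ cuts the path in two. Let $D$ be the smaller of $\max(d_0,\dots,d_{i-1})$ and $\max(d_i,\dots,d_k)$; the larger one is $L$. The argument is symmetric in $x$ and $z$, so suppose that $D$ is the first of these. Then the integrand vanishes unless $|Y_i-x|\le2kD$. Let $\Gamma$ be the segment $[x,z]$, and set
\[
r=\Lambda2^{-j}\in[1,\Lambda],\qquad h=N^2\max(D/r,\,D^{1/2}).
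\]
We first show that only paths with $\dist(Y_i,\Gamma)\le2h$ matter, and then estimate their contribution.

\smallskip\noindent\emph{Step 1: paths far from the segment.}
If $h\geq2kD$ there are no such paths. Otherwise the number $ND/h=N^{-1}\min(r,D^{1/2})$ exceeds $N/2k$. Choose the level $j'$ for which $r'=\Lambda2^{-j'}$ satisfies $\frac12ND/h<r'\le ND/h$. Then $j<j'<J$ and $r'\le N^{-3}h$. Put $\ell=\Lambda a_{j'}$, so that $r'(\log\Lambda)^{-2}\les\ell\le r'$.

Let $\widetilde Y_l$ be the point $Y_l$ computed with level $j'$ omitted from $\Phi$. Thus $|\widetilde Y_l-Y_l|\le\ell$. Call a path \emph{far} if $\dist(\widetilde Y_i,\Gamma)>h$. This condition does not involve the variables of level $j'$, and these variables are averaged out by $\E_q$. We claim that the average over level $j'$ of the far part of $B_{q,i}$ is negligible.

Fix a far path $y_1,\dots,y_k$ and all variables outside level $j'$. Let $Y^*$ be the point of $\Gamma$ nearest to $\widetilde Y_i$, and let $\bu$ be the unit vector pointing from $Y^*$ to $\widetilde Y_i$. Call $(Y-Y^*)\cdot\bu$ the \emph{height} of a point $Y$. The points $x$ and $z$ have height at most $0$, while $\widetilde Y_i$ has height greater than $h$. Some open subinterval of $(0,h)$ of length $h/k$ contains none of the heights of $\widetilde Y_1,\dots,\widetilde Y_k$. Let $\cS$ be the set of indices $l$ for which $\widetilde Y_l$ lies above this gap. Then $i\in\cS$ and $0,k+1\notin\cS$. For all values of the level $j'$ variables, the points $Y_l$ with $l\in\cS$ are higher than all the others by at least $h/2k$.

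Let $\mathcal M$ be the set of $m$ such that $\phi(2^{j'}y_l-m)\neq0$ for some $l\in\cS$. It has at most $2^nk$ elements. Because $h/k\gg r'$, these bumps vanish at every $y_l$ with $l\notin\cS$. Define
\[
\partial=\sum_{m\in\mathcal M}\bu\cdot\nabla_{\omega_{j',m}} .
\]
The translates of $\phi$ sum to one, so $\partial Y_l=\ell\bu$ for $l\in\cS$ and $\partial Y_l=0$ for $l\notin\cS$. In other words, $\partial$ translates the upper vertices rigidly.

If the edge $e$ does not cross the gap, then $\partial\rho_e=0$. If it does, let $h_e\geq h/2k$ be the difference in height between its endpoints. Since $\ell\le h_e\le\rho_e$,
\[
\partial\rho_e=\frac{\ell h_e}{\rho_e}>0,\qquad|\partial^l\rho_e|\les\ell^l\rho_e^{1-l}\le\partial\rho_e\quad\text{for }l\geq2 .
\]
One of the edges $0,\dots,i-1$ must cross the gap, and on the support of the integrand it has length at most $2D$. All contributions to $\partial\Theta$ have the same sign, and therefore
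\begin{equation}\label{eq:phase}
\partial\Theta\geq\frac{\ell h}{4kD}\gtrsim\frac N{(\log\Lambda)^2},\qquad|\partial^l\Theta|\les\partial\Theta\quad\text{for }l\geq2 .
\end{equation}
By \eqref{eq:be}, $|\partial^lb_e|\les1$ for the crossing edges, while $\partial b_e=0$ for the others.

Now integrate $e^{i\tau\Theta}\prod b_e$ against the smooth density $\prod_{m\in\mathcal M}\varrho(\omega_{j',m})$, and integrate by parts repeatedly with the operator $(i\tau\,\partial\Theta)^{-1}\partial$. By \eqref{eq:phase} each step gains a factor $N^{-1}(\log\Lambda)^2$. The result is at most a negligible multiple of $\prod(1+\rho_e^{2-n})$, the product being over the non-crossing edges with $d_e=1$. Up to a constant, this product does not depend on the variables in $\mathcal M$. Indeed $\rho_e\sim\Lambda|y_e-y_{e+1}|$ for an interior edge, and a non-crossing edge at $x$ or $z$ has neither endpoint in $\cS$.

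The same bound holds for the $\tau$-derivative, which costs a factor $\Lambda^{O(1)}$. Averaging over the rest of level $j'$ and integrating over the paths by \eqref{eq:crude} proves the claim.

\smallskip\noindent\emph{Step 2: paths near the segment.}
For the remaining paths, $Y_i$ lies in the non-random set
\[
\cT=\{Y:\ \dist(Y,\Gamma)\le2h,\ \ |Y-x|\le2kD,\ \ |Y|\le M\Lambda\}.
\]
The condition of not being far involves only $y_i$. We may therefore integrate over the other vertices first. This produces the product of $e^{i\tau E(Y_i)}$ with two functions of the form \eqref{eq:B}, one from $x$ to $Y_i$ with sets $\bU'$ and one from $Y_i$ to $z$ with sets $\bU''$. Here $E(Y)=|x-Y|+|Y-z|-|x-z|$. By \eqref{eq:algebra}, the contribution of these paths has norm at most
\begin{equation}\label{eq:near}
CZL^{-\frac{n-1}2}\int_{\cT\cap Y(Q_q)}g_D(|x-Y|)\,\la E(Y)\ra^s\,dw(Y).
\end{equation}
It remains to bound this integral by a suitable $m_{q,i}$.

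For $q=(j,m)$ let $c_q=\Lambda\Phi_j(2^{-j}m)$, and let $c_{q_0}=0$. These points depend only on the levels less than $j$, they are $\frac r2$-separated within a level, and $Y(Q_q)\subset B(c_q,Cr)$. Put $D'=\min(D,\Lambda)$, so that $\cT$ has diameter $O(D')$. Cover $\cT$ by $O(1+D'/h)$ balls $B_l$ of radius $3h$, whose centers lie on $\Gamma$ and are $h$-separated.

Suppose first that $r<D^{1/2}$. Then $D\geq2$, $rh=N^2D$, and $r\le\min(h,D')$. On $\cT$ we have $E\le4h$, so we may take
\[
m_{q,i}=Ch^sD^{-\frac{n-1}2}\Lambda^{n-2}|\nu|(Q_q)
\]
if $B(c_q,Cr)$ meets $\cT$, and $m_{q,i}=0$ otherwise. Each mass $\Lambda^{n-2}|\nu|(Q_q)$ is $O(\Lambda^{-\sigma}r^\alpha)$. The sum of these masses over the cells with $m_{q,i}\neq0$ is at most $4^n$ times the $w$-measure of the $2Cr$-neighborhood of $\cT$. By \eqref{eq:w} and $\alpha\geq1$, this is $O(\Lambda^{-\sigma}D'h^{\alpha-1})$. Therefore
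\[
\sum_qm_{q,i}^2\les\Lambda^{-2\sigma}(rh)^\alpha h^{2\eta}D^{1-n}D'\les N^{2n}\Lambda^{-2\sigma}D^{\sigma+2\eta-1}D'\le N^{2n+2}\Lambda^{-\sigma}.
\]
Here we used $h\le N^2D$ and $\sigma+2\eta\le1$.

Suppose next that $r\geq D^{1/2}$, so that $h=N^2D^{1/2}\le N^2r$. Let $t_l$ be the distance from the center of $B_l$ to $\{x,z\}$. On $B_l$ we have $E\les h^2/(h+t_l)$. This follows from the triangle inequality if $t_l\le6h$, and from Pythagoras' theorem otherwise. By \eqref{eq:w}, the integral of $g_D\la E\ra^s\,dw$ over $\cT\cap B_l$ is at most the non-random number
\[
\beta_l=C\Lambda^{-\sigma}D^{-\frac{n-1}2}\min(h,D')^\alpha\Big\la\frac{h^2}{h+t_l}\Big\ra^s .
\]
This includes the case $D=1$, where $g_1$ is integrable against $w$ because $\alpha>n-2$. Since $s<1$ and $1+D'/h\les h$, the last factor in $\beta_l$ sums to $O(h^s(1+D'/h)^{1-s})$. Whichever of $h$ and $D'$ is larger, we obtain
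\[
\sum_l\beta_l\les\Lambda^{-\sigma}D^{-\frac{n-1}2}h^{\alpha+2s-1}(D')^{1-s}\le N^{2n}\Lambda^{-\sigma}D^{\frac\sigma2+s-1}(D')^{1-s}\le N^{2n}\Lambda^{-\sigma/2},
\]
because $\frac\sigma2+s\le1$. Let $m_{q,i}$ be the sum of the $\beta_l$ for which $B_l$ meets $B(c_q,Cr)$. Each $\beta_l$ is used by $O((1+h/r)^n)=O(N^{2n})$ cells of the level. Hence even $\sum_qm_{q,i}\les N^{4n}\Lambda^{-\sigma/2}$.

In both cases $m_{q,i}$ is determined by variables that $\E_q$ leaves fixed. Applying $\E_q$ to \eqref{eq:near} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:born}]
We use induction on $k$, and we may take $p$ as large as we like. The sets $\bU'$ and $\bU''$ together involve $k-1$ vertices, and there are $O(\Lambda^n)$ cells. The inductive hypothesis with exponent $2p$ therefore gives
\[
\|Z\|_{L^p}\les\Lambda^{n/p}\Lambda^{-(k-1)\sigma/3}.
\]

Let $q^-$ be the predecessor of $q$. The function $B-\sum_iB_{q,i}$ does not depend on the variables owned by $q$. Hence
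\[
B=\E_{q_0}B_{q_0,1}+\sum_{q\neq q_0}\Delta_q,\qquad\Delta_q=(\E_q-\E_{q^-})B=\sum_{i=1}^k(\E_q-\E_{q^-})B_{q,i}.
\]
Put $Z^*=\max_q\E_qZ$. Since $\E_{q^-}=\E_{q^-}\E_q$ and $m_{q,i}$ is fixed by $\E_{q^-}$, Lemma~\ref{lem:cell} gives
\[
\|\Delta_q\|_\cA\les L^{-\frac{n-1}2}Z^*\sum_im_{q,i}
\]
up to a negligible error. The first term of $B$ obeys the same bound. Burkholder's inequality for martingales in a Hilbert space \cite{Bur} bounds the $L^p$ norm of $\|\sum\Delta_q\|_\cA$ by a constant times that of $(\sum\|\Delta_q\|_\cA^2)^{1/2}$. Doob's inequality gives $\|Z^*\|_{L^p}\les\|Z\|_{L^p}$. There are $O(\log\Lambda)$ levels, and $N^{4n}=\Lambda^{\sigma/20}$. Thus
\[
L^{\frac{n-1}2}\big(\E\|B\|_\cA^p\big)^{1/p}\les\Lambda^{\frac np}\,\Lambda^{-\frac{(k-1)\sigma}3}\,\Lambda^{-\frac\sigma2+\frac\sigma{20}}\log\Lambda\les\Lambda^{\frac np-\frac\sigma{10}}\,\Lambda^{-\frac{k\sigma}3}.
\]
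Taking the maximum over the set $\mathcal N$ of Lemma~\ref{lem:net} costs a further factor $\Lambda^{O(1)/p}$. For large $p$ the factor $\Lambda^{-\sigma/10}$ absorbs both losses.
\end{proof}

\section{High energy estimates}\label{sec:high}

Take all $U_i=\R^n$ in \eqref{eq:B}, and drop $\bU$ from the notation. By Proposition~\ref{prop:born} and the Borel--Cantelli lemma, almost surely the following holds for each $k\geq1$ and all sufficiently large dyadic $\Lambda$:
\begin{equation}\label{eq:as}
\|B_\bd(x,z)\|_\cA\le\Lambda^{-k\sigma/4}g_L(|x-z|)\qquad\text{for all }\bd,x,z .
\end{equation}
Fix a realization for which \eqref{eq:as} and \eqref{eq:restriction} hold and zero is regular. The rest of the argument is deterministic.

\begin{prop}\label{prop:high}
There is a $\Lambda_0$ such that the terms with $\Lambda>\Lambda_0$ satisfy \eqref{eq:goal}.
\end{prop}

The terms of the Born series are
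\[
G_k(\lambda;x,z)=\int K_\lambda(x-y_1)K_\lambda(y_1-y_2)\cdots K_\lambda(y_k-z)\,d\mu(y_1)\cdots d\mu(y_k).
\]
By scaling, for $\lambda=\Lambda\tau$,
\begin{equation}\label{eq:scale}
G_k(\lambda;x,z)=\Lambda^{n-2}e^{i\lambda|x-z|}\sum_\bd B_\bd(\Lambda x,\Lambda z)(\tau).
\end{equation}
For given $x$ and $z$, at most $O((\log\Lambda)^{k+1})$ terms of this sum are nonzero.

To deal with the singularity at $x=z$, we take the imaginary part inside the integral and use the identity
\begin{equation}\label{eq:telescope}
\im\prod_{e=0}^k\kappa_e=\sum_{i=0}^k\kappa_0\cdots\kappa_{i-1}(\im\kappa_i)\,\overline{\kappa_{i+1}\cdots\kappa_k}.
\end{equation}
With \eqref{eq:ImK} this gives, for all $x$ and $z$,
\begin{equation}\label{eq:ImGk}
\im G_k=c_n\lambda^{n-2}\sum_{i=0}^k\int_{S^{n-1}}(T^i\zeta_\theta)(x)\,\overline{(T^{k-i}\zeta_\theta)(z)}\,d\theta .
\end{equation}

\begin{lemma}\label{lem:powers}
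There are $m_0$ and $C_0$ such that for all large $\lambda$, all $m\geq0$ and all $l\le n$,
\[
\|(\lambda\partial_\lambda)^lT(\lambda)^m\|_{C(S)\to C(S)}\les(1+m)^n\lambda^{C_0-m/m_0}.
\]
\end{lemma}

\begin{proof}
The operator $T^{k+1}$ has kernel $G_k$ with respect to $\mu$. By \eqref{eq:as}, \eqref{eq:scale} and \eqref{eq:Kato}, its norm is $O(\lambda^{n-2-k\sigma/4}(\log\lambda)^{k+1})$. So for some $m_0$ we have $\|T^{m_0}\|\le\lambda^{-1}$ for large $\lambda$. With \eqref{eq:sym1} this proves the case $l=0$.

In general, $(\lambda\partial_\lambda)^lT^m$ is a sum of at most $(1+m)^n$ products. Each contains at most $n$ differentiated factors, which are bounded by \eqref{eq:sym1}. These separate at most $n+1$ powers of $T$, whose exponents add up to at least $m-n$. Apply the case $l=0$ to each power.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
By Lemma~\ref{lem:powers} the Neumann series for $(I+T)^{-1}$ converges for large $\lambda$, and $\im(G-G_0)=\sum_{k\geq1}(-1)^k\im G_k$.

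We begin with the sum over $k>k_0$, where $k_0$ is a large fixed integer. If $|x|\le|z|\le2M$, then \eqref{eq:ImGk}, \eqref{eq:sym1} and Lemma~\ref{lem:powers} show that this sum and its first $n$ derivatives are $O(\lambda^{C-k_0/m_0})$, with $C$ independent of $k_0$. For $k_0$ large enough, Lemma~\ref{lem:osc} applies with $b=0$. If $|z|>2M$, write
\[
G_k=\int K_\lambda(x-y)\big[T^{k-1}K_\lambda(\cdot-z)\big](y)\,d\mu(y).
\]
For $k_0$ large enough, the gain in Lemma~\ref{lem:powers} absorbs the powers of $\la\lambda\ra$ in \eqref{eq:sym1} and \eqref{eq:sym2}. Then Lemma~\ref{lem:osc} applies to $\sum_{k>k_0}(-1)^kG_k$ with $b=|x|+|z|$, and to its conjugate with $-b$.

Now let $1\le k\le k_0$, and choose $\Lambda_0$ so that \eqref{eq:as} holds for these $k$ when $\Lambda>\Lambda_0$. By \eqref{eq:scale}, $I_\Lambda[\im G_k]$ is a sum of $O((\log\Lambda)^{k+1})$ terms $\Lambda^n\mathcal J_\bd$, where
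\[
\mathcal J_\bd=\int e^{-i\mathsf t\tau^2}\tau\chi(\tau)\im\big[e^{i\tau\Lambda|x-z|}B_\bd(\Lambda x,\Lambda z)(\tau)\big]\,d\tau .
\]
Since $\Lambda^n|\mathsf t|^{-n/2}=|t|^{-n/2}$, it is enough to prove that
\begin{equation}\label{eq:J}
|\mathcal J_\bd|\les\Lambda^{-\sigma/5}|\mathsf t|^{-n/2}.
\end{equation}
There are three cases.

If $L\geq2$ and $|\mathsf t|\le NL$, then \eqref{eq:vdC} and \eqref{eq:as} give
\[
|\mathcal J_\bd|\les|\mathsf t|^{-1/2}\Lambda^{-\sigma/4}L^{-\frac{n-1}2}\le N^{\frac{n-1}2}\Lambda^{-\sigma/4}|\mathsf t|^{-n/2},
\]
which implies \eqref{eq:J}.

If $L\geq2$ and $|\mathsf t|>NL$, integrate in $\tau$ for each fixed path. The phases are $-\mathsf t\tau^2\pm\tau\sum\rho_e$, and $\sum\rho_e\le2(k+1)L\le\frac12|\mathsf t|$ if $\Lambda_0$ is large. Integration by parts, \eqref{eq:be} and \eqref{eq:crude} give $|\mathcal J_\bd|\les_l\Lambda^{k(n-2)}|\mathsf t|^{-l}$ for every $l$. Since $|\mathsf t|\geq\Lambda^\eta$, \eqref{eq:J} follows on taking $l$ large.

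If $L=1$, apply \eqref{eq:telescope}. In each term one edge carries the factor $\psi_1\im K_\tau$, which is bounded together with its $\tau$-derivatives by \eqref{eq:ImK}. Integrate the vertices from that edge toward the two ends, using \eqref{eq:w}. This shows that the imaginary part in $\mathcal J_\bd$ and all of its $\tau$-derivatives are $O(\Lambda^{-k\sigma})$. Hence $|\mathcal J_\bd|\les\Lambda^{-\sigma}\la\mathsf t\ra^{-n}$.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost surely \eqref{eq:restriction} and \eqref{eq:as} both hold. Proposition~\ref{prop:spectral} then excludes positive eigenvalues. If zero is regular, Propositions~\ref{prop:low} and~\ref{prop:high} together give \eqref{eq:goal}, and hence \eqref{eq:disp}. The operators $U(t)=e^{-itH}P_{ac}$ are contractions on $L^2$ with $U(t)U(t')^*=U(t-t')$. The Strichartz estimates, including the endpoint, therefore follow from \cite[Theorem 1.2]{KT}.
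\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
In \cite{EGG} the hypothesis $\alpha>n-1-\frac1{n-1}$ is used only to obtain decay of the free resolvent. Lemma~3.1 and the concluding proofs of Section~4 of that paper establish the following. Let $\mu'$ be a signed measure of dimension greater than $n-2$. Suppose that $-\Delta+\mu'$ has no positive eigenvalues, that zero is regular, and that $\|R_0^+(\lambda^2)\mu'\|_{L^2(\mu')\to L^2(\mu')}\to0$ as $\lambda\to\infty$. Then the local decay estimate in $L^2_tL^2(\mu')$ and the Strichartz estimates with $p>2$ hold.

Take $\mu'=v\mu$. On the event of Theorem~\ref{thm:restriction}, which does not depend on $v$, positive eigenvalues are absent by Proposition~\ref{prop:spectral}. On the same event, \eqref{eq:resolvent} bounds the norm above by $C\|v\|_\infty\lambda^{-\gamma}$.
\end{proof}

\begin{rmk}
Replacing $\nu$ by $\kappa\nu$ multiplies \eqref{eq:B} by $\kappa^k$, so one event of full probability serves for all real coupling constants $\kappa$ in Theorem~\ref{thm:main}. Since $j(-\Delta)^{-1}\mu$ is compact on $L^2(\mu)$, where $j$ is the inclusion of $\dot H^1$ \cite[Corollary 2.6]{EGG}, zero is regular for all $\kappa$ outside a discrete set. Thus almost surely $-\Delta+\kappa\mu$ satisfies \eqref{eq:disp} for all such $\kappa$, whatever the sign of $\nu$.
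\end{rmk}

\end{document}
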